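\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\Fp}{\mathbb{F}_p}

\title{Commutators in central extensions of groups of prime exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Classification:} Primary 20D15. Secondary 20F50, 20J06.}

\begin{document}

\begin{abstract}
For every prime $p\geq 7$ we construct a finite $p$-group on two generators in which all $p$-th powers are central and the commutator of the generators has order $p^2$. It follows that the exterior square preserves exponent $p$ for all finite groups only when $p=2$ or $p=3$. The groups are built from cumulants of lattice paths and have the least possible nilpotency class.
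\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Schur says that if the central quotient $G/Z(G)$ of a group is finite, then so is the commutator subgroup $G'$. Mann \cite{Man07} showed that the exponent of $G'$ is then bounded in terms of the exponent of $G/Z(G)$. Such bounds are statements about the nonabelian exterior square $P\wedge P$ of a finite group $P$ \cite{BL87}. If $P=F/R$ with $F$ free, then $P\wedge P\cong F'/[R,F]$. This group maps onto the commutator subgroup of every central extension of $P$, and it contains the Schur multiplier $M(P)$.

This leads to two exponent problems: whether $\exp(P\wedge P)$ divides $\exp P$, and whether $\exp M(P)$ does. The second is known as Schur's exponent conjecture, and positive results on it are often obtained through the first; see \cite{Mor07,Tho21}. Both fail in exponent $4$ \cite{BKW74}. In prime exponent, both hold for $p=2$ and $p=3$, while Vaughan-Lee \cite{VL20} showed by a large computation that both fail for $p=5$. He records there a conjecture of Havas that Schur's conjecture fails in exponent $p$ and class $2p-1$ for every $p\geq5$, and explains the obstacles to the computation for $p=7$. Recently Xing and Zheng \cite{XZ26} proved Schur's conjecture for odd $p$ in class at most $2p-2$, and in class $2p-1$ for groups with at most three generators.

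In this paper we settle the problem for the exterior square in every prime exponent. We know of no earlier counterexample for any prime $p\geq7$. We do not settle the conjecture of Havas: our result is a necessary condition for it, but the elements of order $p^2$ that we find lie outside the multiplier. The proofs are elementary and need no computer calculation.

\subsection{Main results}

We write $[a,b]=aba^{-1}b^{-1}$.

\begin{theorem}\label{intro main}(Theorems \ref{large primes} and \ref{seven})
For every prime $p\geq7$ there is a finite $p$-group $G=\langle a,b\rangle$ of class at most $2p$ such that $G/Z(G)$ has exponent $p$ and $[a,b]$ has order $p^2$. For $p\geq 11$ it can be chosen of derived length at most $3$.
\end{theorem}

Neither the class nor the derived length can be lowered; see Section \ref{small class}. Together with Vaughan-Lee's example, Theorem \ref{intro main} gives the following classification.

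\begin{theorem}(Theorem \ref{classification})
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item If $G$ is finite and $G/Z(G)$ has exponent $p$, then $\exp G'$ divides $p$.
\item If $P$ is a finite group of exponent $p$, then $\exp(P\wedge P)$ divides $p$.
\item $p\leq3$.
\end{enumerate}
\end{theorem}

The construction uses functions $\Theta$ on the free group for which $\Theta(hg^tk)$ is a polynomial in $t$ whose top coefficient depends on $g$ alone. Two such functions, with degrees in $t$ adding up to $p$, define a crossed homomorphism that sends every $p$-th power to a constant. We find these functions among the odd cumulants of the height of a lattice path above its chord. Replacing $g^t$ by $hg^tk$ tilts the chord, which in the limit adds an independent uniform variable to the height, and the odd cumulants beyond the first do not see this change.

\section{Iterated integrals and steady functions}

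A \emph{path} is a polygonal path in $\mathbb{R}^2$ starting at the origin. We write $\bar g$ for the endpoint of $g$, and $gh$ for $g$ followed by a translate of $h$. A word in the free group $F=\langle a,b\rangle$ gives a lattice path, with $a$ and $b$ the unit steps $(1,0)$ and $(0,1)$. A point moving along a path is denoted by $\xi=(x,y)$, and $\br{\xi}{\xi'}=xy'-yx'$.

We recall Chen's signature \cite{Che57}. It is the multiplicative map $S$ from paths to noncommutative power series in $X,Y$ that sends the segment with endpoint $(x,y)$ to $\exp(xX+yY)$. A function $\Theta$ on paths has \emph{weight at most $w$} if it is a linear combination of the coefficients in $S$ of words of length at most $w$. These coefficients are the iterated integrals of $dx$ and $dy$. Weights add under multiplication of functions \cite{Ree58}. Integrating the value of $\Theta$ on the initial part of a path against $dx$ or $dy$ raises the weight by at most one.

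Since $S$ is multiplicative and has constant term $1$, a function $\Theta$ of weight at most $w$ has the following properties.
\begin{enumerate}
\item[(a)] Its value on a word depends only on the element of $F$.
\item[(b)] For $t\in\mathbb{Z}_{\geq0}$, the value $\Theta(hg^tk)$ is a polynomial in $t$ of degree at most $w$, with coefficients depending continuously on $S(h)$, $S(g)$ and $S(k)$.
\item[(c)] For fixed $k$, the function $h\mapsto\Theta(hk)-\Theta(h)$ has weight at most $w-1$. It vanishes if $w=0$.
\end{enumerate}

\begin{definition}
A function $\Theta$ of weight at most $2m$ is \emph{steady of order $m$}, with \emph{leading function} $\theta$, if for all paths $h,g,k$ we have
\begin{equation*}
\Theta(hg^tk)=\theta(g)\,t^m+(\text{terms of lower degree in }t).
\end{equation*}
It is \emph{$p$-integral} if its values on $F$ are rational with denominators prime to $p$.
\end{definition}

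A product of steady functions is steady. The orders add and the leading functions multiply. Steadiness can be checked on generic triples.

\begin{lemma}\label{generic}
Let $\Theta$ and $\theta$ be $\mathrm{SL}_2(\mathbb{R})$-invariant functions of weight at most $2m$. Suppose that $t^{-m}\Theta(hg^tk)\to\theta(g)$ as $t\to\infty$ whenever
\begin{equation}\label{normal form}
\bar g=(1,0),\qquad \bar h+\bar k=(\alpha,\lambda),\qquad\lambda\neq0.
\end{equation}
Then $\Theta$ is steady of order $m$ with leading function $\theta$.
\end{lemma}

\begin{proof}
By (b), the limit says that the coefficient of $t^m$ is $\theta(g)$ and that all higher coefficients vanish. By invariance, this holds whenever $\br{\bar g}{\bar h+\bar k}\neq0$. Any triple can be made to satisfy this condition by appending arbitrarily short segments to $g$ and $k$, so the continuity in (b) finishes the proof.
\end{proof}

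Assume \eqref{normal form}, and let $\beta$ be the second coordinate of $\bar h$. The copies of $g$ in $hg^tk$ are horizontal translates of one another, and $h$ and $k$ have fixed length. Riemann sums therefore give, for every polynomial $q$,
\begin{equation}\label{Riemann}
\lim_{t\to\infty}\frac1t\int_{hg^tk}q(x/t,y)\,dx=\int_0^1\left(\int_g q(s,\beta+y)\,dx\right)ds.
\end{equation}

\section{Moments and cumulants of a path}

For $j\geq1$, define the $j$-th \emph{moment} of a path $g$ by
\begin{equation}\label{moment}
M_j(g)=-\frac{j}{j+1}\int_g\br{\bar g}{\xi}^{j-1}\br{\xi}{d\xi}.
\end{equation}
Define its \emph{cumulants} $K_m(g)$ by the identity of formal series
\begin{equation}\label{cumulant}
\sum_{m\geq1}K_m\frac{z^m}{m!}=\log\Big(1+\sum_{j\geq1}M_j\frac{z^j}{j!}\Big).
\end{equation}
As usual, $K_m$ is a polynomial in $M_1,\dots,M_m$ with integer coefficients, homogeneous of degree $m$ when $M_j$ has degree $j$. Both $M_m$ and $K_m$ are $\mathrm{SL}_2(\mathbb{R})$-invariant and have weight at most $2m$.

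On a unit step of a lattice path, the integrand in \eqref{moment} is an integer polynomial of degree at most $j-1$ in the parameter. Hence $K_m$ is $p$-integral for $m\leq p-2$.

The commutator $c=[a,b]$ is the unit square traversed counterclockwise. It has $M_1(c)=-1$, and $M_j(c)=0$ for $j\geq2$ because $\bar c=0$. Expanding $\log(1-z)$ gives
\begin{equation}\label{value at c}
K_m(c)=-(m-1)!.
\end{equation}

\begin{lemma}\label{height}
If $\varphi$ is a linear form with $\varphi(\bar g)=1$, then $M_j(g)=\int_g\br{\bar g}{\xi}^j\,d\varphi$.
\end{lemma}

\begin{proof}
Put $\eta=\br{\bar g}{\xi}$. Then $\br{\xi}{d\xi}=\varphi\,d\eta-\eta\,d\varphi$, so
\begin{equation*}
\eta^{j-1}\br{\xi}{d\xi}=d\Big(\frac{\varphi\,\eta^j}{j}\Big)-\frac{j+1}{j}\,\eta^j\,d\varphi.
\end{equation*}
The exact term contributes nothing, since $\eta$ vanishes at both ends of $g$.
\end{proof}

\begin{theorem}\label{odd cumulants}
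For every odd $m\geq3$, the cumulant $K_m$ is steady of order $m$ and is its own leading function.
\end{theorem}

\begin{proof}
We use Lemma \ref{generic}. Under \eqref{normal form}, the endpoint of $hg^tk$ is $(t+\alpha,\lambda)$. Lemma \ref{height} with $\varphi=x/(t+\alpha)$, together with \eqref{Riemann}, gives
\begin{align*}
t^{-j}M_j(hg^tk)&=\frac1{t+\alpha}\int_{hg^tk}\Big(\frac{t+\alpha}{t}\,y-\lambda\,\frac xt\Big)^jdx\\
&\longrightarrow\int_0^1\int_g(\beta+y-\lambda s)^j\,dx\,ds.
\end{align*}
We have $\int_gdx=1$ and $\int_gy^j\,dx=M_j(g)$. So the exponential generating series of these limits is
\begin{equation*}
\Big(1+\sum_{j\geq1}M_j(g)\frac{z^j}{j!}\Big)\cdot e^{(\beta-\lambda/2)z}\cdot\frac{\sinh(\lambda z/2)}{\lambda z/2}.
\end{equation*}
The logarithm of the second factor is linear in $z$, and that of the third is even. By \eqref{cumulant} and homogeneity, $t^{-m}K_m(hg^tk)\to K_m(g)$ for odd $m\geq3$.
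\end{proof}

\begin{example}
We have $K_3=M_3-3M_1M_2+2M_1^3$. The path $ac^t$ has $M_j=-t$ for every $j$, so $K_3(ac^t)=-2t^3-3t^2-t$. The top coefficient is $K_3(c)=-2$.
\end{example}

\section{Central extensions from pairs of steady functions}

Let $F$ act on functions $F\to\Fp$ by $(g\phi)(h)=\phi(hg)$.

\begin{theorem}\label{construction}
Let $p$ be a prime. Let $C$ and $D$ be $p$-integral steady functions of orders $m,n\geq1$ with $m+n=p$, and with leading functions $\theta_C$ and $\theta_D$. Then $F$ has a quotient $G$ with the following properties.
\begin{enumerate}
\item $G$ is a finite $p$-group of class at most $2p$ and exponent dividing $p^2$, and all $p$-th powers in $G$ are central.
\item The image of $g\in F$ has order $p^2$ if and only if $\theta_C(g)\theta_D(g)\not\equiv0\pmod p$.
\item If $C$ and $D$ factor through $F/F''$, then $G$ has derived length at most $3$.
\end{enumerate}
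\end{theorem}

\begin{proof}
For $h,g,k\in F$, the polynomials $C(hg^tk)$ and $D(hg^tk)$ have degree less than $p$ and take $p$-integral values. By interpolation at $t=0,\dots,p-1$, their coefficients are $p$-integral. In particular,
\begin{equation}\label{periodic}
C(hg^pk)\equiv C(hk)\quad\text{and}\quad D(hg^pk)\equiv D(hk)\pmod p.
\end{equation}

Since $F$ is free, there is a unique map $\delta$ from $F$ to functions $F\to\Fp$ such that $\delta(gg')=\delta(g)+g\delta(g')$ and
\begin{equation*}
\delta(e)(h)=C(h)\big(D(he)-D(h)\big)\bmod p\qquad\text{for }e\in\{a,b\}.
\end{equation*}
We claim that $\delta(g^p)$ is the constant function
\begin{equation}\label{power}
\delta(g^p)=-n\,\theta_C(g)\,\theta_D(g).
\end{equation}

Let $1=k_0,k_1,\dots,k_r=g$ be the prefixes of a word for $g$. For a generator $e$ we have $\delta(e^{-1})(h)=C(he^{-1})(D(he^{-1})-D(h))$. Therefore
\begin{equation}\label{sum over steps}
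\delta(g)(hg^t)=\sum_{i=1}^rC(hg^tk_i')\big(D(hg^tk_i)-D(hg^tk_{i-1})\big),
\end{equation}
where $k_i'$ is $k_{i-1}$ or $k_i$ according to the sign of the $i$-th letter. Because $D$ is steady, each difference in \eqref{sum over steps} has degree at most $n-1$ in $t$. Because $C$ is steady, each first factor has degree at most $m$, with the same coefficient $\theta_C(g)$ of $t^m$. The differences telescope to
\begin{equation*}
D(hg^{t+1})-D(hg^t)=n\,\theta_D(g)\,t^{n-1}+\cdots.
\end{equation*}
Thus \eqref{sum over steps} is a $p$-integral polynomial of degree at most $p-1$, in which $t^{p-1}$ has coefficient $n\theta_C(g)\theta_D(g)$. Now $\delta(g^p)(h)$ is the sum of \eqref{sum over steps} over $0\leq t\leq p-1$. Modulo $p$, the sum of $t^i$ over this range is $0$ for $i<p-1$ and is $-1$ for $i=p-1$. This proves \eqref{power}.

Let $W$ be the $\Fp F$-module generated by $\delta(a)$, $\delta(b)$ and the constants. Let $G$ be the image of $F$ under its action on $W\oplus\Fp$ given by
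\begin{equation*}
g\cdot(\phi,s)=(g\phi+s\,\delta(g),\,s).
\end{equation*}
By \eqref{periodic}, the element $g^p$ acts trivially on $W$. By \eqref{power}, it acts on $(\phi,s)$ by adding the constant $-sn\theta_C(g)\theta_D(g)$ to $\phi$. Such a map commutes with $G$ and has order dividing $p$. Since $p\nmid n$, this proves (2), and the statements about powers in (1).

Let $W_w$ consist of the elements of $W$ that are reductions of $p$-integral functions of weight at most $w$. By (c), we have $W=W_{2p-1}$, and $F$ acts trivially on each of the $2p+1$ factors of the series
\begin{equation*}
W\oplus\Fp\supseteq W_{2p-1}\supseteq\dots\supseteq W_0\supseteq0.
\end{equation*}
Hence $G$ has class at most $2p$. Being a finitely generated nilpotent group of exponent dividing $p^2$, it is a finite $p$-group.

Under the hypothesis of (3), the subgroup $F''$ acts trivially on $W$. The elements of $G$ acting trivially on $W$ commute with one another, so $G''$ is abelian.
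\end{proof}

The odd cumulants already suffice for all but one of the primes in Theorem \ref{intro main}.

\begin{theorem}\label{large primes}
For every prime $p\geq11$ there is a finite $p$-group $G=\langle a,b\rangle$, of class at most $2p$ and derived length at most $3$, such that $G/Z(G)$ has exponent $p$ and $[a,b]$ has order $p^2$.
\end{theorem}

\begin{proof}
Take $C=K_3^2$ and $D=K_{p-6}$. These are $p$-integral, and by Theorem \ref{odd cumulants} they are steady of orders $6$ and $p-6$. By \eqref{value at c},
\begin{equation*}
\theta_C(c)\,\theta_D(c)=-4\,(p-7)!\not\equiv0\pmod p.
\end{equation*}
The moments of a word depend only on its endpoint and on the $1$-chain it traces in the lattice. An element of $F''$ traces the zero chain, so $C$ and $D$ factor through $F/F''$. Now apply Theorem \ref{construction}.
\end{proof}

\section{A steady function of order four and the prime $7$}

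The number $7$ is not a sum of two or more odd numbers greater than $1$. We therefore need a steady function of even order.

In this section the point $\xi$ is measured from the midpoint of the two ends of the path. Put $\vartheta=\br{\xi}{d\xi}$. Let $A$ be the function along the path given by the integral of $\vartheta$ up to the current point, minus half of its integral over the whole path. Define two vectors and a symmetric $2\times2$ matrix by
\begin{equation*}
U_1=\int A\,d\xi,\qquad U_2=\int A^2\,d\xi,\qquad T=\int\xi\xi^{\mathsf T}\,\vartheta.
\end{equation*}
Writing $\kappa_j=2^{-j}K_j$, set
\begin{align*}
E_1&=\tfrac32\br{U_1}{U_2}+3(\kappa_2+\kappa_1^2)^2,\\
E_2&=3\kappa_1^2\kappa_2+\kappa_1\kappa_3+\kappa_1^4-\tfrac9{64}\det T,\\
E&=\kappa_2^2+\tfrac5{18}\kappa_4-\tfrac1{18}E_1-\tfrac23E_2.
\end{align*}
The function $E$ has weight at most $8$. Applying a linear map $L$ to the path multiplies $E$ by $(\det L)^4$. On a unit step of a lattice path, $A$ and $\xi$ are affine functions with coefficients in $\mathbb{Z}[1/2]$. It follows that $E$ is $7$-integral.

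\begin{lemma}\label{order four}
The function $E$ is steady of order $4$, with leading function $\kappa_2^2+\frac5{18}\kappa_4$.
\end{lemma}

\begin{proof}
Assume \eqref{normal form}. Apply $L=\operatorname{diag}(2/(t+\alpha),\,2/\lambda)$ to $hg^tk$, obtaining a path from $(-1,-1)$ to $(1,1)$ in the centered coordinates. Define a linear functional on polynomials by
\begin{equation*}
\mu(q)=\int_gq\big(2(\beta+y)/\lambda-1\big)\,dx,
\end{equation*}
where $g$ starts at the origin. Let $m_j=\mu(y^j)$, and let $\sigma_j$ be the cumulants formed from the $m_j$ as in \eqref{cumulant}. For $j\geq2$ we have $\sigma_j=(2/\lambda)^jK_j(g)$. Also $\sigma_2=m_2-m_1^2$ and $\sigma_3=m_3-3m_1m_2+2m_1^3$.

All limits below are taken along the rescaled path as $t\to\infty$. Formula \eqref{Riemann} becomes
\begin{equation}\label{rescaled}
\int q(x,y)\,dx\longrightarrow\int_{-1}^1\mu\big(q(x,\cdot)\big)\,dx.
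\end{equation}
The uniform distribution on $[-1,1]$ has cumulants $0,\frac13,0,-\frac2{15}$. As in the proof of Theorem \ref{odd cumulants}, we obtain
\begin{equation*}
\kappa_1\to m_1,\qquad\kappa_2\to\sigma_2+\tfrac13,\qquad\kappa_3\to\sigma_3,\qquad\kappa_4\to\sigma_4-\tfrac2{15}.
\end{equation*}

Since $\vartheta=d(xy)-2y\,dx$, we can write $A=xy-B$, where
\begin{equation*}
B=1+2\int^{\xi}y\,dx-\int y\,dx.
\end{equation*}
Summing over the copies of $g$ shows that $B-(1+2m_1x)\to0$ uniformly along the path. The coordinates and the total variation of $x$ are bounded. So in an integral against $dx$ we may replace $B$ by $1+2m_1x$ and then use \eqref{rescaled}. The integrals against $dy$ reduce to this case, because $dB=2y\,dx$ gives
\begin{align*}
A\,dy&=d\big(\tfrac12xy^2-yB\big)+\tfrac32y^2\,dx,\\
A^2\,dy&=d\big(\tfrac13x^2y^3-xy^2B+yB^2\big)+\big(\tfrac43xy^3-3y^2B\big)\,dx.
\end{align*}
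We find that
\begin{equation*}
U_1\to(-2,\ 3m_2-1),\qquad U_2\to\big(2+\tfrac23m_2,\ \tfrac23+8m_1^2-6m_2\big).
\end{equation*}
Hence $\frac32\br{U_1}{U_2}\to1+10m_2-3m_2^2-24m_1^2$. Since $\kappa_2+\kappa_1^2\to m_2+\frac13$, this gives
\begin{equation*}
E_1\to\tfrac43+12m_2-24m_1^2.
\end{equation*}

For $T$ we use
\begin{gather*}
x^2\vartheta=d(x^3y)-4x^2y\,dx,\qquad xy\,\vartheta=d\big(\tfrac12x^2y^2\big)-2xy^2\,dx,\\
y^2\vartheta=d\big(\tfrac13xy^3\big)-\tfrac43y^3\,dx.
\end{gather*}
The three integrals tend to $-\frac83m_1$, $0$ and $-\frac83m_3$. So $\frac9{64}\det T\to m_1m_3$, and
\begin{equation*}
E_2\to3m_1^2\big(\sigma_2+\tfrac13\big)+m_1\sigma_3+m_1^4-m_1m_3=m_1^2.
\end{equation*}

Combining these limits, we get
\begin{equation*}
E\to\big(\sigma_2+\tfrac13\big)^2+\tfrac5{18}\big(\sigma_4-\tfrac2{15}\big)-\big(\tfrac2{27}+\tfrac23\sigma_2\big)=\sigma_2^2+\tfrac5{18}\sigma_4.
\end{equation*}
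Undoing $L$ gives
\begin{equation*}
t^{-4}E(hg^tk)\to(\lambda/4)^4\big(\sigma_2^2+\tfrac5{18}\sigma_4\big)=\kappa_2(g)^2+\tfrac5{18}\kappa_4(g),
\end{equation*}
and Lemma \ref{generic} applies.
\end{proof}

\begin{theorem}\label{seven}
There is a finite $7$-group $G=\langle a,b\rangle$ of class at most $14$ such that $G/Z(G)$ has exponent $7$ and $[a,b]$ has order $49$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{construction} with $C=E$ and $D=K_3$. By Lemma \ref{order four} and \eqref{value at c}, we have $\theta_C(c)=\frac1{16}-\frac5{48}=-\frac1{24}$ and $\theta_D(c)=-2$. Both are units modulo $7$.
\end{proof}

\section{Groups of smaller class and the classification}\label{small class}

We finish by showing that our groups have the least possible class. The next lemma is included for completeness and is not claimed as new. The case $p=5$ appears in \cite{VL20}, and the corresponding bound for multipliers in \cite{XZ26}. We write $\gamma_k$ for the terms of the lower central series, and $H^p$ for the subgroup generated by the $p$-th powers in $H$.

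\begin{lemma}\label{lower bound}
Let $p$ be odd. If $G$ has class at most $2p-1$ and all $p$-th powers in $G$ are central, then $(G')^p=1$.
\end{lemma}

\begin{proof}
The group $G'$ has class less than $p$. By the Hall--Petresco formula, for $k\geq2$ the $p$-th power map on $\gamma_k$ is a homomorphism modulo $(\gamma_{k+1})^p$. It suffices to prove that $[u,v]^p\in\gamma_3(\langle u,v\rangle)^p$ for all $u,v\in G$. Indeed, this gives $(\gamma_k)^p\leq(\gamma_{k+1})^p$ for every $k\geq2$, and the lemma follows by nilpotency.

Let $H$ be the free group on $a,b$ in the variety defined by the hypotheses together with $(\gamma_3)^p=1$. Suppose that $c^p\neq1$ in $H$. Since $c^p\equiv[a^p,b]=1$ modulo $\gamma_3$, there is an $r$ with $3\leq r\leq2p-1$ such that $c^p\in\gamma_r\setminus\gamma_{r+1}$.

The endomorphism $a\mapsto a^s$, $b\mapsto b^t$ sends $c^p$ to $(c^p)^{st}$. On the $\Fp$-space $\gamma_r/\gamma_{r+1}$, it multiplies a commutator of bidegree $(i,j)$ by $s^it^j$. So the image of $c^p$ is a combination of commutators with $i\equiv j\equiv1\pmod{p-1}$. The only such bidegrees in range are $(p,1)$ and $(1,p)$.

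The component of bidegree $(p,1)$ is spanned by the $p$-fold commutator of $b$ with $a$. In a group of exponent $p$, the $(p-1)$-fold commutator of $b$ with $a$ lies in $\gamma_{p+1}$ \cite{VL93}. In $H$ it therefore lies in $Z(H)\gamma_{p+1}$, so the $p$-fold commutator lies in $\gamma_{p+2}$. Hence this component vanishes, and by symmetry so does the other. This is a contradiction.
\end{proof}

Thus the groups in Theorem \ref{intro main} have class exactly $2p$. A metabelian group of exponent $p$ has class at most $p$ \cite{MW51}, so a metabelian group with central $p$-th powers has class at most $p+1$. The groups of Theorem \ref{large primes} therefore have derived length exactly $3$, which is also the least possible.

\begin{theorem}\label{classification}
For a prime $p$, the following are equivalent.
\begin{enumerate}
\item If $G$ is finite and $G/Z(G)$ has exponent $p$, then $\exp G'$ divides $p$.
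\item If $P$ is a finite group of exponent $p$, then $\exp(P\wedge P)$ divides $p$.
\item $p\leq3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $P=G/Z(G)$ shows that (2) implies (1), since $P\wedge P$ maps onto $G'$.

Statement (1) fails for $p\geq7$ by Theorems \ref{large primes} and \ref{seven}. For $p=5$, there is a finite group of exponent $5$ whose multiplier has exponent $25$ \cite{VL20}, and any Schur cover of it violates (1). So (1) implies (3).

Finally, suppose that $p\leq3$ and that $P$ has exponent $p$. The group $P\wedge P$ is the commutator subgroup of a central extension $G$ of $P$. If $p=2$, then $G$ has class at most $2$, and $[u,v]^2=[u^2,v]=1$ for all $u,v$. If $p=3$, then $P$ has class at most $3$ \cite{LW33}, so $G$ has class at most $4$ and Lemma \ref{lower bound} applies. In both cases (2) holds.
\end{proof}

\end{document}
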